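\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Hypothesis of Locality and the Least Distortion of Rotating Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lengths assigned to a rotating disk by the hypothesis of locality are compared with those assigned by an arbitrary Euclidean frame. The least possible distortion is shown to be exactly the Lorentz factor of the rim for rim speeds up to $0.608\,c$, whatever the history of the rotation. Above $c/\sqrt2$, frames without axial symmetry do strictly better. As the rim approaches the speed of light the least distortion remains bounded, although that of every geodesic coordinate system of the uniformly rotating observers diverges.
\end{abstract}

\section{Introduction}

The lengths measured by inertial observers obey Euclidean geometry. What an accelerated observer measures must be settled by a further assumption. In standard relativity theory this is the hypothesis of locality: at every event, the observer's rods and clocks agree with those of the inertial observer that momentarily moves with it \cite{M90,M03}.

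The hypothesis can be applied to an extended system in two ways. One may add up the rest lengths of infinitesimal elements, each taken in its own comoving inertial frame, and obtain a length $\ell'$. Alternatively, one may set up a single accelerated frame with a Euclidean space and read off a length $L$. Mashhoon \cite{M03} compared the two for an arc of rotating observers, using the geodesic coordinates of one of them. He expressed $L$ as an integral for a general angular frequency and carried out the comparison for uniform rotation. His conclusion was that $L$ and $\ell'$ agree only for lengths that are negligible in relation to the acceleration length $\mathcal L$ of the observer.

This leaves open how much of the disagreement is due to the choice of frame. A single arc cannot decide the matter, since it can always be laid out on a straight line without error. The comparison is therefore extended here to all curves on a rotating disk and to all Euclidean frames in its plane. The \emph{distortion} $K$ of a frame is the ratio of the largest to the smallest value of $L/\ell'$. Let $K_0(v)$ be the infimum of $K$ over all frames when the rim has instantaneous speed $v$ and Lorentz factor $\gamma$; here and below $c=1$. It will be proved that
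\begin{align}
K_0(v)&=\gamma &&\text{for } v\le (1-2^{-2/3})^{1/2}\simeq 0.608, \label{R1}\\
K_0(v)&<\gamma &&\text{for } v>2^{-1/2}\simeq 0.707, \label{R2}\\
\sqrt{1+v^2}\le K_0(v)&\le K_* &&\text{for all } v<1, \label{R3}
\end{align}
where $K_*$ is a finite constant independent of $v$. In the interior of the range (\ref{R1}), the ordinary rotating coordinates are the only optimal frame, up to a similarity of the plane.

Earlier work is reviewed in section 2 and the problem is formulated in section 3. Equation (\ref{R1}) is derived in section 4 and equation (\ref{R2}) in section 5. The results are discussed in section 6, and the construction that yields $K_*$ is given in the appendix.

\section{Background}

The difficulty with lengths on a rotating disk goes back to Ehrenfest \cite{Eh}, and it is well known that comoving rods give the disk a negatively curved geometry \cite{LL}. No Euclidean frame can therefore be exact. The size of the discrepancy has been calculated for particular frames. Mashhoon and Muench \cite{MM} treated uniform linear acceleration and uniform rotation in geodesic coordinates; related calculations appear in \cite{Ni,NR}. These works do not give a bound that applies to every frame.

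The corresponding question for maps of the Earth belongs to cartography, from which the notion of distortion is borrowed. Milnor \cite{Mi} proved that the azimuthal equidistant projection is the best plane map of a spherical cap. His problem concerning other convex regions of the sphere has recently been solved by Petrunin \cite{Pe}. Kloeckner \cite{Kl} extended Milnor's theorem to maps from a space of higher curvature into one of lower curvature.

These arguments rest on the fact that a curve enclosing a large Euclidean circle must be long. The rotating disk presents the opposite situation: its rim is too long for its radius. A long curve can fit inside a small circle by being corrugated, so that Milnor's argument fails. Kloeckner pointed out that in this direction only non-sharp estimates follow, and he left the optimality of the azimuthal map open. He also suggested that one might try to improve the map by enlarging the boundary of its image. Section 4 shows that this cannot succeed at moderate speeds, while section 5 shows that it does succeed at high speeds.

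One further result is relevant. Romney and Vellis \cite{RV} proved that the generalized Grushin plane, with metric $dx^2+|x|^{-2\alpha}dy^2$, is bi-Lipschitz equivalent to the Euclidean plane for $0\le\alpha<1$. Near the light circle the geometry of the rotating disk approaches this form with $\alpha=1/2$. The upper bound in (\ref{R3}) is thus the counterpart of their theorem for the disk; a direct construction is given here.

\section{Length measurement}

Consider observers that fill a disk $D$ of radius $R$ in a background inertial frame and turn about its center with a common angular frequency, which may depend on time in any way. Fix an instant $t$, let $\Omega$ be the frequency at that instant and suppose that $0<v=\Omega R<1$. In polar coordinates $(\rho,\varphi)$, only the azimuthal part of a line element is Lorentz contracted. The hypothesis of locality therefore gives
\begin{equation}
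d\ell'^2=d\rho^2+f(\rho)^2d\varphi^2,\qquad
f(\rho)=\frac{\rho}{\sqrt{1-\Omega^2\rho^2}} . \label{metric}
\end{equation}
On an arc of the rim this is the length $\ell'$ of \cite{M03}. The function $f$ is increasing and convex, with
\begin{equation}
f(R)=\gamma R,\qquad f'(R)=\gamma^3,\qquad
-\frac{f''}{f}=-\frac{3\Omega^2}{(1-\Omega^2\rho^2)^2} . \label{f}
\end{equation}
The last expression is the Gaussian curvature.

A \emph{Euclidean frame} is any continuous one-to-one assignment $F$ of positions $(X,Y)$ in a Euclidean plane to these observers. The length $L$ of a curve in $D$ is the Euclidean length of its image. Let $m$ and $M$ be the best constants such that
\begin{equation}
m\,\ell'\le L\le M\,\ell' \label{mM}
\end{equation}
for all continuous curves, infinite lengths being allowed. The distortion is $K=M/m$, taken to be infinite if $m=0$ or $M=\infty$. For a piecewise smooth frame, $m$ and $M$ are the extreme values of the local ratio $dL/d\ell'$. The geodesic coordinates of any reference observer provide such a frame, also for nonuniform rotation, whenever they assign distinct positions to all the observers at time $t$.

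It is instructive to evaluate $K$ for these coordinates when the rotation is uniform. Let the reference observer $A$ be at $\rho=r$, $\varphi=0$, with speed $v_A$ and Lorentz factor $\gamma_A$. The coordinate transformation of \cite{M03} assigns to the observer $(\rho,\varphi)$ the time-independent position
\begin{equation}
X+r=\rho\cos\theta,\qquad \gamma_AY=\rho\sin\theta,\qquad
\theta-v_A\Omega\rho\sin\theta=\varphi .
\end{equation}
Since the motion is stationary, $d\ell'$ may be evaluated on a hyperplane orthogonal to the worldline of $A$. There each element is contracted along its velocity relative to $A$ by the relative Lorentz factor
\begin{equation}
\Gamma=\frac{\gamma_A(1-v_A\Omega\rho\cos\theta)}{\sqrt{1-\Omega^2\rho^2}},
\end{equation}
and is unchanged in the transverse direction. Thus $dL/d\ell'$ ranges from $1/\Gamma$ to $1$. The maximum of $\Gamma$ occurs at $\rho=R$, $\theta=\pi$, so that
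\begin{equation}
K=\gamma\,\gamma_A(1+v\,v_A) . \label{geo}
\end{equation}
For an observer on the rim, the case considered in \cite{M03}, this is $(1+v^2)/(1-v^2)$. For $r=0$ one obtains the ordinary rotating coordinates,
\begin{equation}
F_0:\quad X+iY=\rho\,e^{i\varphi},\qquad K=\gamma .
\end{equation}
The frame $F_0$ is available for any history of rotation; hence $K_0\le\gamma$.

Now let $F$ be any frame of finite distortion. Choose the unit of length so that $R=1$. Rescale and translate the image so that $M=1$ and the center of the disk goes to the origin. Then $K=1/m$, and $|F|\le\rho$ because radii are not lengthened. The image $U=F(D)$ is a closed Jordan domain whose boundary $\partial U$ is the image of the rim. The segment from the origin to a nearest point of $\partial U$ lies in $U$, and its preimage has $\ell'\ge1$. Therefore
\begin{equation}
\{|p|\le m\}\subset U\subset\{|p|\le1\} . \label{incl}
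\end{equation}

Two estimates follow at once. First, the perimeter of $U$ is at least $2\pi\gamma m$, while a convex subset of the unit disk has perimeter at most $2\pi$. Thus
\begin{equation}
K\ge\gamma\quad\text{at every speed, if $U$ is convex.} \label{convex}
\end{equation}
This covers all axially symmetric frames. Second, the circle $|p|=m$ has a preimage with $\ell'\le2\pi$. This preimage winds once around the center within the region $\rho\ge m$, so that $\ell'\ge2\pi f(m)$. Hence $f(m)\le1$, which means $K\ge\sqrt{1+v^2}$. This is the lower bound in (\ref{R3}); the reasoning is that of \cite{Mi,Kl} applied to the inverse map.

The second estimate also settles the problem to leading order for a small patch of $\ell'$-radius $a$ around any interior observer $A$. By equation (\ref{f}), the metric in geodesic polar coordinates about $A$ is $d\sigma^2+J^2d\alpha^2$, where
\[
J=\sigma+\tfrac12\gamma_A^4\Omega^2\sigma^3+O(\sigma^4).
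\]
The argument just given yields $\int_0^{2\pi}J(ma,\alpha)\,d\alpha\le2\pi a$ for any frame with $M=1$, whereas the frame $\sigma e^{i\alpha}$ has distortion $\max(J/\sigma)$. The least distortion of the patch is consequently
\begin{equation}
1+\frac12\left(\frac{\gamma_Aa}{\mathcal L}\right)^2+O(a^3), \label{patch}
\end{equation}
where $\mathcal L=(\gamma_A\Omega)^{-1}$ is the proper acceleration length found in \cite{M03} for uniform rotation.

\section{Least distortion}

An exact bound requires control over the corrugations of $\partial U$, which may occur on arbitrarily small scales. The idea is to replace $\partial U$ by a curve whose length cannot exceed $2\pi$, and to show that the replacement takes no shortcuts with respect to the rim.

Assume that $\gamma^3\le2$ and that $F$, normalized as above, is at least as good as $F_0$, so that $m\ge1/\gamma$. It is to be shown that $m=1/\gamma$. Since $m^2\ge2^{-2/3}>1/2$, one can choose a number $b$ with
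\begin{equation}
\tfrac12\le b\le\gamma^{-3},\qquad 2b^2<m^2 . \label{b}
\end{equation}
If $\gamma^3<2$, choose $b>1/2$. Call a closed disk \emph{admissible} if it has radius $b$ and lies in $U$, and let $V$ be the union of all admissible disks.

The perimeter of $V$ is estimated first. By (\ref{incl}), the center $q$ of an admissible disk satisfies $|q|\le1-b\le b$. Thus \emph{every admissible disk contains the origin}. Let $(s,\Theta)$ be polar coordinates in the image plane, and let $s_q(\Theta)$ be the distance at which the ray $\Theta$ leaves the disk with center $q$. At a point $p\ne0$ of its bounding circle, the outward normal $n=(p-q)/b$ satisfies
\[
2b\,p\cdot n=|p|^2+b^2-|q|^2\ge|p|^2+2b-1 .
\]
Along that circle, therefore,
\begin{equation}
\frac{dL}{d\Theta}=\frac{|p|^2}{p\cdot n}
\le\frac{2b\,|p|^2}{|p|^2+2b-1}\le1 . \label{slope}
\end{equation}
For $b>1/2$, the last inequality is strict unless $|p|=1$. In particular, each $s_q$ is Lipschitz with constant $1$.

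The admissible centers form a compact set, and $V$ is the region $s\le s_V(\Theta):=\max_q s_q(\Theta)$. The function $s_V$ is again Lipschitz, and $s_V\ge m$ by (\ref{incl}), since $b<m$. Wherever $s_V$ is differentiable, its derivative equals that of an $s_q$ which attains the maximum. Thus (\ref{slope}) holds almost everywhere on the simple closed curve $\partial V$, and its length satisfies
\begin{equation}
L_V\le2\pi . \label{per}
\end{equation}

Next, it is necessary to describe the parts of $\partial V$ that do not lie on $\partial U$. Let $p$ be such a point. It lies on the boundary of an admissible disk $B$, with center $q$. Then $p$ belongs to an open arc $C$ of $\partial B$ that avoids $\partial U$, has its ends $z_1,z_2$ on $\partial U$ and subtends an angle of at most $\pi$. Indeed, otherwise the contact set $B\cap\partial U$ would be empty or would lie in a closed arc of angle less than $\pi$ not containing $p$. There would then be a vector $e$ with $e\cdot(p-q)>0$ and $e\cdot(z-q)<0$ for all contact points $z$. A small translation of $B$ along $e$ would give an admissible disk with $p$ in its interior, contrary to $p\in\partial V$.

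Let $E$ be the closed disk that has the chord $z_1z_2$ as a diameter. Equations (\ref{incl}) and (\ref{b}) give
\[
|z_1|^2+|z_2|^2\ge2m^2>4b^2\ge|z_1-z_2|^2 .
\]
Thus $z_1\cdot z_2>0$, which means that \emph{the origin lies outside $E$}. In particular $E\ne B$, so that $E$ has radius less than $b$ and $C$ subtends less than $\pi$. A circle of radius $b$ meets $E$ in at most one arc, whose angle is less than $\pi$. Hence $E$ contains every minor arc of radius $b$ whose ends lie in $E$, including $C$.

It follows that the whole of $C$ belongs to $\partial V$. Suppose that some point of $C$ had $s<s_V$. It would lie strictly between the origin and another point of an admissible disk $B'$, and hence in the interior of $B'$. Since $z_1$ and $z_2$ are not interior to $B'$, the circles $\partial B$ and $\partial B'$ would cross at two points of the closure of $C$. The lens $B\cap B'$ is bounded by two minor arcs of radius $b$ joining those points, so it would lie in $E$. This is impossible, because both $B$ and $B'$ contain the origin. Thus $\partial V\setminus\partial U$ consists of at most countably many disjoint circular arcs of the kind just described. These will be called \emph{gaps}.

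Consider a gap $C$ of length $L_C$ and chord length $d=|z_1-z_2|<2b$. Let $\Delta$ be the continuous change of the azimuth $\varphi$ along $F^{-1}(C)$. The region between $C$ and its chord lies in $U\cap E$ and so avoids the origin. The preimage of the chord is therefore a curve with both ends on the rim, with the same change $\Delta$ of azimuth and with $\ell'\le d/m$.

This curve can be compared with a plane curve, in the spirit of Schur's comparison of arcs and chords (cf.\ \cite{AB}). The convex function $f$ lies above its tangent at the rim; by (\ref{f}),
\begin{equation}
f(\rho)\ge\gamma^3\tilde\rho,\qquad \tilde\rho:=\max(\rho-1+\gamma^{-2},\,0).
\end{equation}
Hence the plane curve $\tilde\rho\,e^{i\gamma^3\varphi}$, with $\varphi$ followed continuously, has length at most $\ell'$. Both its ends are at distance $\gamma^{-2}$ from the origin. If $\gamma^3|\Delta|\ge\pi$, it meets the closed ray opposite to its starting point and has length at least $2\gamma^{-2}$. Otherwise, its length is at least the distance between its ends. In either case,
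\begin{equation}
d\ge2b'\sin\left[\tfrac12\min(\gamma^3|\Delta|,\pi)\right],\qquad
b':=m\gamma^{-2}\ge\gamma^{-3}\ge b .
\end{equation}
Since $d<2b\le2b'$, one must have $\gamma^3|\Delta|<\pi$. The function $x\arcsin(d/2x)$ decreases with $x$, so that
\begin{equation}
m\gamma|\Delta|=b'\gamma^3|\Delta|
\le2b'\arcsin\frac{d}{2b'}\le2b\arcsin\frac{d}{2b}=L_C . \label{gap}
\end{equation}
A gap is thus at least $m$ times as long as the part of the rim that it bypasses.

The estimates can now be combined. The curve $F^{-1}(\partial V)$ winds once around the center of the disk. By (\ref{mM}), $\varphi$ is a Lipschitz function of the arc length $L$ along $\partial V$, with $mf(\rho)|d\varphi/dL|\le1$ almost everywhere. On $\partial V\cap\partial U$ one has $f=\gamma$. Integrating over this set and adding (\ref{gap}) for all the gaps, one finds
\begin{equation}
2\pi m\gamma\le L_V\le2\pi . \label{final}
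\end{equation}
Therefore $m=1/\gamma$. No frame has distortion below $\gamma$ when $\gamma^3\le2$, and this is equation (\ref{R1}).

Finally, let $\gamma^3<2$, so that $b>1/2$. Equality in (\ref{final}) and the strictness of (\ref{slope}) force $s_V\equiv1$, so that $U$ is the unit disk. Each radius of $D$ goes to a curve of length at most $1$ from the origin to the unit circle, and is therefore mapped isometrically onto a radius. Every arc of the rim has $L\ge\ell'/\gamma$, with equality for the whole rim and hence for every arc. It follows that $F=\rho\,e^{i(\varphi_0\pm\varphi)}$ for a constant $\varphi_0$. The optimal frame is thus $F_0$, up to a similarity.

\section{Rapid rotation}

Some restriction on the speed is essential in equation (\ref{R1}). Suppose that $\gamma^2>2$, keep $R=1$ and choose $\eta$ with $1<\eta<\gamma^2-1$. There is a smooth $2\pi$-periodic function $u(\xi)$ such that
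\begin{equation}
u>0,\qquad u''\le\eta,\qquad
\mu:=\left\langle\tfrac12u'^2-u\right\rangle>0, \label{u}
\end{equation}
where the brackets denote the average over a period. Indeed, the periodic extension of $\eta\xi^2/2$ from $[-\pi,\pi]$ has $u''\le\eta$ as a distribution and $\mu=\eta(\eta-1)\pi^2/6$. Its convolution with a sufficiently narrow smooth nonnegative kernel of unit integral satisfies (\ref{u}). Let $w$ be a periodic solution of
\begin{equation}
w'=\mu+u-\tfrac12u'^2, \label{w}
\end{equation}
which exists because the right side has zero average.

For a large integer $N$, put $\epsilon=1/N$, $\xi=N\varphi$ and $y=N(1-\rho)$. Let $F=F_0$ for $y\ge1$, and in the layer $0\le y\le1$ let $F=se^{i\Theta}$ with
\begin{align}
s&=\rho-\epsilon^2(1-y)\,u(\xi), \label{s}\\
\Theta&=\varphi-\epsilon^2y(1-y)\,u'(\xi)+\epsilon^3(1-y)\,w(\xi). \label{Th}
\end{align}
The image of the rim then has $N$ shallow scallops. The map is continuous and piecewise smooth, and in the layer
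\begin{align*}
s_\rho&=1-\epsilon u, & \Theta_\rho&=\epsilon(1-2y)u'+\epsilon^2w,\\
s_\varphi&=-\epsilon(1-y)u', & \Theta_\varphi&=1-\epsilon y(1-y)u''+\epsilon^2(1-y)w' .
\end{align*}
Thus $F-F_0$ has a Euclidean Lipschitz constant of order $\epsilon$, and $F$ is one-to-one for large $N$.

Let $g_{ij}$ be the components of $dL^2=ds^2+s^2d\Theta^2$ in the basis $(d\rho,\,f\,d\varphi)$, which is orthonormal for $d\ell'^2$. Using (\ref{w}) and
\[
\gamma^2\rho^2/f^2=1+2(\gamma^2-1)\epsilon y+O(\epsilon^2y),
\]
one obtains, uniformly in the layer,
\begin{align}
g_{11}&=1-2\epsilon u+O(\epsilon^2),\\
g_{12}&=-\epsilon y\,u'/f+O(\epsilon^2),\\
\gamma^2g_{22}&=1+2\epsilon y\left[\gamma^2-1-(1-y)u''\right]
+2\mu\epsilon^2+O(\epsilon^2y+\epsilon^4). \label{g22}
\end{align}
Since $g_{11}-g_{22}\to v^2>0$, the eigenvalues of this matrix differ from $g_{11}$ and $g_{22}$ by $O(g_{12}^2)=O(\epsilon^2y+\epsilon^4)$. The larger eigenvalue is below $1$ for large $N$, because $u$ has a positive minimum. The bracket in (\ref{g22}) is at least $\gamma^2-1-\eta>0$, so that this term absorbs the errors of order $\epsilon^2y$. The smaller eigenvalue is therefore at least $\gamma^{-2}(1+\mu\epsilon^2)$ for large $N$.

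For $\rho\le1-\epsilon$, the eigenvalues are $1$ and $1-v^2\rho^2\ge\gamma^{-2}[1+(\gamma^2-1)\epsilon]$, so that the same bounds hold there. Consequently
\begin{equation}
K\le\gamma\left(1+\frac{\mu}{N^2}\right)^{-1/2}<\gamma
\end{equation}
for all sufficiently large $N$, which proves (\ref{R2}). By (\ref{convex}), any frame that improves on $F_0$ must have a nonconvex image and must break the axial symmetry of the motion.

The gain from one set of scallops is small. It turns out, however, that a hierarchy of corrugations on ever finer scales removes the divergence of $\gamma$ altogether. The appendix constructs a single frame of finite distortion $K_*$ on the whole open disk $\Omega\rho<1$. Its restriction to $\Omega\rho\le v$ gives the upper bound in (\ref{R3}).

\section{Discussion}

The limitation found in \cite{M03,MM} for geodesic coordinates has been given a sharp form that holds for every Euclidean frame. Whatever its scale, a frame of distortion $K$ has $\sup|L/\ell'-1|\ge(K-1)/(K+1)$, with equality for one choice of scale. In the range (\ref{R1}), the smallest attainable worst-case error is therefore exactly
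\begin{equation}
\frac{\gamma-1}{\gamma+1}=\frac14\left(\frac{R}{\mathcal L}\right)^2+\dots ,
\end{equation}
where $\mathcal L=1/\Omega$ refers to the observer at the center. This depends only on the instantaneous frequency. For a disk with the equatorial radius and rotation rate of the Earth, gravity being ignored, it amounts to about $6\times10^{-13}$. Around an off-axis observer, equation (\ref{patch}) shows that the error is governed by $\mathcal L/\gamma_A$ rather than by the proper acceleration length itself.

At high speeds, on the other hand, geodesic coordinates overstate the conflict by an unbounded factor. Their distortion (\ref{geo}) diverges as $v\to1$ for every reference observer on the disk. The function $K_0(v)$, which is nondecreasing by restriction, tends to a finite limit that is at least $\sqrt2$.

The arguments are not confined to the metric (\ref{metric}). Section 4 uses only the convexity of $f$ and the conditions $f'(1)\le2$ and $f(1)<\sqrt2$; one replaces $\gamma$, $\gamma^3$ and $\gamma^{-2}$ by $f(1)$, $f'(1)$ and $f(1)/f'(1)$. Taking $f=\sinh(a\rho)/a$, one finds that the azimuthal equidistant projection is optimal for a hyperbolic disk of curvature $-1$ and radius $a$ whenever $\cosh a\le2$. This also holds for distortion defined by distances, as in \cite{Mi,Kl}, since bounds on distances imply (\ref{mM}) and the projection has a convex image. It answers Kloeckner's question for plane maps of such disks. Section 5, with $\gamma^2-1$ replaced by $f'(1)/f(1)-1$, shows that the projection ceases to be optimal for lengths of curves when $a\coth a>2$.

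Several questions remain. It has not been decided whether $F_0$ is optimal for speeds between the limits in (\ref{R1}) and (\ref{R2}). Beyond the first limit $K_0$ has only been bounded, and no numerical value has been obtained for $K_*$. Moreover, as in \cite{M03}, the measurements have been confined to the plane of rotation; the least distortion of a three-dimensional rotating body is a separate problem.

\appendix
\section*{Appendix: The light circle}

Set $\Omega=1$ and consider the open disk $\rho<1$. The circles $\rho_n=1-\frac12\,16^{-n}$, $n=0,1,\dots$, divide it into a central disk and a sequence of layers. Divide the layer $\rho_n\le\rho\le\rho_{n+1}$ into $4\cdot64^n$ equal angular cells, starting from $\varphi=0$. The outer side of each cell then borders on $64$ cells of the next layer. Within the layer, $\frac12\le4^{-n}f\le6$. If a cell is parametrized by the unit square, with $x_1$ affine in $\varphi$ and $x_2$ affine in $\rho$, then
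\begin{equation}
d\ell'^2=16^{-2n}\left[\left(\tfrac{\pi}{2}\right)^2(4^{-n}f)^2dx_1^2
+\left(\tfrac{15}{32}\right)^2dx_2^2\right]. \label{cell}
\end{equation}
Every cell is thus a square of side $16^{-n}$, up to a distortion independent of $n$.

A matching pattern in the plane is obtained from a curve of von Koch type. Let $P_0$ be the unit square, traversed counterclockwise. Given the polygon $P_n$, whose edges are lattice steps of length $16^{-n}$, choose for each edge coordinates $(x,y)$ in which it runs from $(0,0)$ to $(16,0)$ with the interior on the side $y>0$. Replace it by the path
\begin{multline*}
(0,0),\ (4,0),\ (4,3),\ (5,3),\ (5,-3),\ (6,-3),\ (6,3),\ \dots,\\
(11,3),\ (11,-3),\ (12,-3),\ (12,0),\ (16,0).
\end{multline*}
This path has $16$ horizontal and $3+7\cdot6+3=48$ vertical unit steps, and these become $64$ edges of $P_{n+1}$. Apart from its ends, it lies in the open diamond $|y|<\min(x,16-x)$. The diamonds of different lattice edges are disjoint, so that each $P_n$ is a simple polygon.

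Form $Q_n$ by moving each edge of $P_n$ inward by a quarter of its length. That is, displace each vertex by $\frac14\,16^{-n}\nu$, where $\nu$ is the inward unit normal at a straight vertex and the sum of the two inward unit normals at a corner. The edges keep their directions. Nonadjacent edges of $P_n$ are at least one lattice step apart, and points move by at most a quarter of a step in each coordinate. Hence $Q_n$ is also simple.

The replacement path begins and ends along the original edge, so that $\nu$ at an old vertex is unchanged in $P_{n+1}$. In the above coordinates, the corresponding edge of $Q_n$ therefore runs from $(4j,4)$ to $(16-4k,4)$, where $j,k\in\{-1,0,1\}$. The corresponding $64$ edges of $Q_{n+1}$ form a path from $(j/4,1/4)$ to $(16-k/4,1/4)$. Join the two initial points, and the two final points, by straight segments. These segments lie on $x=jy$ and $x=16-ky$, with $1/4\le y\le4$.

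Except for two straight end pieces on $y=1/4$, the path lies in the rectangle $15/4\le x\le49/4$, $|y|\le13/4$. This rectangle meets neither the segments nor the edge of $Q_n$. The edge, the path and the two segments thus bound a simple polygon, which will be called a \emph{tile}. Its shape depends only on $j$ and $k$, so that there are at most nine shapes.

For each shape, fix a piecewise linear homeomorphism from the unit square onto the tile. Require it to map the side $x_2=0$ affinely onto the edge of $Q_n$, the sides $x_1=0,1$ affinely onto the two segments, and the $64$ equal parts of the side $x_2=1$ affinely onto the successive edges of the path. Such a map exists because a piecewise linear homeomorphism between simple polygons extends to their interiors. Use these maps to send the cells of layer $n$, in order, to the tiles along $Q_n$. Map the circle $\rho=1/2$ onto $Q_0$, affinely in $\varphi$ on each quarter, and extend this radially to the central disk. The pieces agree on their common boundaries and all preserve orientation. They define a continuous map $F$ on $\rho<1$.

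To see that $F$ is one-to-one, note that the oriented boundaries of the central square and of the tiles of the first $n$ layers add up to $Q_n$. A point that lies on none of these boundaries is therefore covered as many times as $Q_n$ winds around it, that is, at most once. Moreover, $F$ is open: at a point where several pieces meet, their images form sectors that follow one another in the same sense and so cover a neighborhood. If two points had the same image, an open set would be covered twice, which is impossible.

Finally, a cell of layer $n$ and its tile both have scale $16^{-n}$. By (\ref{cell}) and the finiteness of the number of shapes, $dL/d\ell'$ lies between two positive constants that do not depend on the cell. The same is true on the central disk. Since the pattern is locally finite, (\ref{mM}) holds for all curves with a finite ratio $K_*=M/m$. In this frame the light circle is represented by the limit of the polygons $P_n$, a self-similar curve of similarity dimension $\ln64/\ln16=3/2$.

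\end{document}
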